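\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\La}{\Lambda}
\newcommand{\sse}{\subseteq}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\OBS}{OBS}

\begin{document}

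\title{Braid Varieties and Their Symplectic Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casals, Gorsky, Gorsky and Simental on the geometry of braid varieties, including the holomorphic symplectic structure on augmentation varieties of positive braids. The non-degeneracy of the 2-form is checked at an arbitrary point by a computation with $(2\times2)$-matrices. No toric charts, weaves, cluster structures or auxiliary surfaces are used. The argument applies to every non-empty braid variety $X_0(\gamma;w_0)$, and to any odd number of marked points on each component.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

This article gives a new proof of \cite[Theorem 1.1]{CGGS}, the structure theorem for braid varieties. The deepest part of that theorem asserts that a torus quotient of a braid variety is holomorphic symplectic. We show that a vector in the kernel of the 2-form produces a sequence of upper-triangular matrices, one for each crossing, whose diagonal entries travel along the strands of the braid. An entry changes sign whenever it passes a marked point. With one marked point per component, every entry equals its own negative, and this forces the vector to vanish.

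\subsection{Context}
The 2-form in question comes from the theory of character varieties, through the work of L.~Jeffrey \cite{Jeffrey} and A.~Mellit \cite{Mellit}. Its non-degeneracy is proven in \cite[Section 3]{CGGS} in four steps. One builds toric charts by opening crossings and shows that they cover the variety up to codimension 2. The form is then shown to have constant coefficients in each chart. Next, one chart is matched with a cell from \cite{Mellit}. Finally, the form on that cell is computed from the intersection pairing of a marked surface. A second proof, indicated in \cite[Section 3.2]{CGGS}, combines the cluster structures of \cite{CGGLSS} with results of T.~Lam and D.~Speyer \cite{LS}.

Both proofs reach the form through an atlas of tori. We work instead in the coordinates that define the braid variety, and treat all points in the same way.

\subsection{Main Results}
Fix $n\ge1$. For $i\in[1,n-1]$, let $B_i(z)\in\GL(n,\C[z])$ be the identity matrix with the block in rows and columns $i,i+1$ replaced by $\left(\begin{smallmatrix}0&1\\1&z\end{smallmatrix}\right)$. Given a positive braid word $\gamma=\sigma_{i_1}\cdots\sigma_{i_\ell}$ of length $\ell=\ell(\gamma)$ and a permutation matrix $\pi$, we set
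\[
B_\gamma(z):=B_{i_1}(z_1)\cdots B_{i_\ell}(z_\ell),\qquad
X_0(\gamma;\pi):=\{z\in\C^\ell: B_\gamma(z)\pi\text{ is upper-triangular}\}.
\]
The \emph{braid variety} $X_0(\gamma;\pi)$ carries the scheme structure given by these $\binom n2$ equations. Let $w_0\in S_n$ be the longest element and $\Delta$ a reduced braid word for it. Write $\delta(\gamma)$ for the Demazure product of $\gamma$, and $\cB\sse\GL(n,\C)$ for the upper-triangular subgroup. The result we reprove is the following.

\begin{thm}[{\cite[Theorem 1.1]{CGGS}}]\label{thm:main}
Let $\gamma$ and $\beta$ be positive braid words on $n$ strands.
\begin{itemize}
\item[(i)] We have $X_0(\gamma\Delta;1)\cong X_0(\gamma;w_0)\times\C^{\binom n2}$. These varieties are non-empty exactly when $\delta(\gamma)=w_0$. They are then irreducible complete intersections, with $\dim X_0(\gamma;w_0)=\ell(\gamma)-\binom n2$ and $\dim X_0(\gamma\Delta;1)=\ell(\gamma)$.
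\item[(ii)] Both $X_0(\beta\Delta;w_0)$ and $X_0(\beta\Delta^2;1)$ are smooth.
\item[(iii)] If the closure of $\beta$ has $c$ components, a torus $T$ of dimension $n-c$ acts freely on $X_0(\beta\Delta;w_0)$, with smooth and holomorphic symplectic quotient.
\item[(iv)] This quotient is isomorphic to the augmentation variety $\Aug(\beta)$ of the Legendrian rainbow closure $\La(\beta)$, with one marked point per component. Hence $\Aug(\beta)$ is a smooth, affine, holomorphic symplectic variety.
\item[(v)] The diagonal open Bott-Samelson variety of $\beta$ is the quotient by a free action
\[
\OBS'(\beta)\cong\big(\GL(n,\C)\times X_0(\beta;1)\big)/\cB .
\]
\end{itemize}
\end{thm}

The variety in (v) is denoted $\OBS(\beta)$ in the introduction of \cite{CGGS}, and $\OBS'(\beta)$ in Section 2.7 of that article, where it is defined. We follow the latter.

Part (iii) is deduced from a more general statement. For $M\sse[1,n]$, consider the torus and the closed subscheme
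\[
T_M:=\{t\in(\C^*)^n: t_j=1\text{ for }j\in M\},\qquad
S_M:=\{z\in X_0(\gamma;w_0):(B_\gamma(z)w_0)_{jj}=-1\text{ for }j\notin M\}.
\]

\begin{thm}\label{thm:slice}
Suppose that $\delta(\gamma)=w_0$, and let $\tau\in S_n$ be the permutation underlying $\gamma\Delta$. If each cycle of $\tau$ contains an odd number of elements of $M$, then there is a $T_M$-equivariant isomorphism $X_0(\gamma;w_0)\cong T_M\times S_M$, and the 2-form \eqref{eq:omega} restricts to a holomorphic symplectic form on $S_M$.
\end{thm}

Parts (i), (ii) and (v) of Theorem \ref{thm:main}, as well as the product decomposition, are proven in Section \ref{sec:braid}. Section \ref{sec:symplectic} treats the 2-form and completes (iii) and (iv). We use only textbook facts on the Bruhat decomposition, except in (iv). There, as in \cite{CGGS}, one needs the differential of the Legendrian contact DGA in order to write down $\Aug(\beta)$; it is quoted in Subsection \ref{ssec:aug}. No result of \cite{CGGS} is used, and the theorems of that article on weaves are not discussed here.

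\subsection{Related work}
Section \ref{sec:braid} consists of known ideas. Equivariance over the open Schubert cell is L.~Escobar's method for brick manifolds \cite{Escobar}, and it was applied to braid varieties in \cite{CGGS2,CGGLSS}. The torus action, and the device of trivializing it by fixing diagonal entries, are taken from \cite[Sections 2.2 and 2.6]{CGGS}. The 2-form is that of \cite{Jeffrey,Mellit}, and Lemma \ref{lem:closed} is the usual computation with the Cartan 3-form.

Our contribution is the argument of Subsection \ref{ssec:nondeg}. Its closest ancestors are the direct computations of kernels in quasi-Hamiltonian geometry, due to A.~Alekseev, A.~Malkin and E.~Meinrenken \cite{AMM} and, for spaces of Stokes data, to P.~Boalch \cite{Boalch1,Boalch2}; see also \cite{LBS}. A link with Boalch's work is anticipated in \cite[Section 3.2]{CGGS}. Symplectic structures on closely related spaces also arise from Poisson--Lie theory \cite{LMY} and from Calabi--Yau structures \cite{ST}, and a construction based on Sabloff duality is announced in \cite{Ng}. None of these theories is needed below.

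\section{Braid Varieties, Slices and Augmentations}\label{sec:braid}

This section establishes the parts of Theorem \ref{thm:main} that do not involve the 2-form.

\smallskip
{\bf Notation}. Let $G=\GL(n,\C)$, let $\cU\sse\cB$ be the unitriangular subgroup and $\bT\sse\cB$ the diagonal torus, and let $\fb\sse\gl_n$ be the upper-triangular matrices. The matrix units are $E_{jk}$, and $s_i=(i\ \,i+1)$. Permutations act by $\pi e_j=e_{\pi(j)}$, so that $(\pi^{-1}t\pi)_{jj}=t_{\pi(j)}$ for a diagonal matrix $t$. For a fixed word $\gamma=\sigma_{i_1}\cdots\sigma_{i_\ell}$ we write
\[
g_k:=B_{i_1}(z_1)\cdots B_{i_k}(z_k),\qquad g:=g_\ell,\qquad b:=gw_0,\qquad w:=s_{i_1}\cdots s_{i_\ell},\qquad \tau:=ww_0,
\]
with $g_0=1$. The Demazure product is defined recursively: $\delta$ of the empty word is $1$, and $\delta(\gamma\sigma_i)$ is the longer of $\delta(\gamma)$ and $\delta(\gamma)s_i$. Recall that $\delta(\beta\Delta)=w_0$ for every $\beta$, see \cite[Lemma 3.4]{KM}.

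\subsection{Braid matrices and flags}
We start from the identity
\begin{equation}\label{eq:B}
B_i(z)=s_i(1+zE_{i,i+1}).
\end{equation}

\begin{lemma}\label{lem:half}
The map $B_\Delta$ is an isomorphism from $\C^{\binom n2}$ onto $w_0\,\cU$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:B} to each letter and move the reflections to the left. Since $\Delta$ is reduced, we obtain $w_0$ times a product in which each positive root subgroup occurs once. Such a product, in any order, parametrizes $\cU$ isomorphically \cite[8.2.1]{Springer}.
\end{proof}

Two flags in $G/\cB$ are \emph{in position $s_i$} if they differ exactly in their $i$-dimensional subspace. Let $\OBS(\gamma)$ be the variety of chains of flags $(\cF_0,\ldots,\cF_\ell)$ with $\cF_{k-1},\cF_k$ in position $s_{i_k}$ for all $k$. The \emph{diagonal} open Bott-Samelson variety $\OBS'(\gamma)\sse\OBS(\gamma)$ is defined by $\cF_0=\cF_\ell$.

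\begin{lemma}\label{lem:flags}
The formula $\cF_k(z):=g^{-1}g_k\cB$ identifies $\C^\ell$ with the variety of chains in $\OBS(\gamma)$ that end at $\cF_\ell=\cB$. In particular, $\cB$ acts on $\C^\ell$, the map
\[
f:\C^\ell\longrightarrow G/\cB,\qquad f(z):=\cF_0(z)=g^{-1}\cB,
\]
is $\cB$-equivariant, and $X_0(\gamma;\pi)$ is the scheme-theoretic fiber $f^{-1}(\pi\cB)$.
\end{lemma}

\begin{proof}
We have $B_i(z)^{-1}e_i=e_{i+1}-ze_i$. Thus the flags in position $s_i$ with respect to $h\cB$ are the flags $hB_i(z)^{-1}\cB$, where $z$ is unique and depends regularly on $h$ and the flag. Starting from $\cF_\ell=\cB$, this determines $z_\ell,\ldots,z_1$ in turn. The group $\cB$ acts by translating chains. Finally, $g^{-1}\cB=\pi\cB$ is equivalent to $g\pi\in\cB$.
\end{proof}

We denote this action by $U*z$. The next result contains Theorem \ref{thm:main}.(i) and (ii).

\begin{prop}\label{prop:basic}
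Let $X:=X_0(\gamma;w_0)$. Then $X_0(\gamma\Delta;1)\cong X\times\C^{\binom n2}$, and $X\neq\emptyset$ if and only if $\delta(\gamma)=w_0$. In that case $X$ and $X_0(\gamma\Delta;1)$ are smooth irreducible complete intersections, of dimensions $\ell-\binom n2$ and $\ell$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:half}, $B_{\gamma\Delta}=bU$, where $U$ ranges freely over $\cU$. This matrix is upper-triangular exactly when $b$ is, which gives the product decomposition.

The map $U\mapsto Uw_0\cB$ identifies $\cU$ with the open Schubert cell $C\sse G/\cB$. By equivariance of $f$,
\[
\cU\times X\longrightarrow f^{-1}(C),\qquad (U,z)\longmapsto U*z,
\]
is an isomorphism. Indeed, its inverse sends $z$ to $(U,U^{-1}*z)$, where $f(z)=Uw_0\cB$. So $X\times\C^{\binom n2}$ is isomorphic to an open subset of $\C^\ell$. If it is non-empty, both varieties are therefore smooth and irreducible of the stated dimensions. Each has codimension $\binom n2$ and is defined by $\binom n2$ equations.

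It remains to decide when $X$ is non-empty. By Lemma \ref{lem:flags}, the image of $f$ is $Z^{-1}/\cB$, where $Z:=\cB s_{i_1}\cB\cdots\cB s_{i_\ell}\cB$. Hence $X\neq\emptyset$ if and only if $Z$ meets the open set $\cB w_0\cB$. For $u\in S_n$, the product $\cB u\cB s_i\cB$ equals $\cB us_i\cB$ if $us_i$ is longer than $u$. Otherwise it equals $\cB u\cB\cup\cB us_i\cB$, in which $\cB u\cB$ is dense \cite[8.3.7]{Springer}. By induction on $\ell$, the double coset $\cB\delta(\gamma)\cB$ is a dense subset of $Z$. Thus $Z$ meets $\cB w_0\cB$ exactly when $\delta(\gamma)=w_0$.
\end{proof}

\subsection{Torus actions and their slices}
For $t\in\bT$ we have $tB_i(z)=B_i(t_{i+1}t_i^{-1}z)\,s_its_i$. Moving $t$ through the product $g$ rescales each $z_k$ by a character of $\bT$. This defines an action $t\cdot z$ on $\C^\ell$ such that
\begin{equation}\label{eq:action}
g_k(t\cdot z)=t\,g_k(z)\,\pi_k^{-1}t^{-1}\pi_k,\qquad \pi_k:=s_{i_1}\cdots s_{i_k}.
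\end{equation}
In particular $b(t\cdot z)=t\,b(z)\,\tau^{-1}t^{-1}\tau$, and so the action preserves $X=X_0(\gamma;w_0)$. The diagonal entries $D_j:=b_{jj}$ are invertible functions on $X$, and they satisfy
\begin{equation}\label{eq:D}
D_j(t\cdot z)=t_j\,t_{\tau(j)}^{-1}\,D_j(z).
\end{equation}

\begin{prop}\label{prop:slice}
Suppose that $\delta(\gamma)=w_0$ and that $M$ meets every cycle of $\tau$. Then the action map $T_M\times S_M\to X$ is an isomorphism. Consequently $T_M$ acts freely on $X$, and $X/T_M\cong S_M$ is smooth, affine and irreducible.
\end{prop}

\begin{proof}
Consider $\chi:T_M\to(\C^*)^{[1,n]\setminus M}$, with $\chi_j(t):=t_j/t_{\tau(j)}$. It is an isomorphism of tori. Its inverse is given by $t_j=\chi_j\chi_{\tau(j)}\cdots\chi_{\tau^{r-1}(j)}$, where $r\geq 0$ is minimal with $\tau^r(j)\in M$. For $z\in X$, let $t\in T_M$ be the element with $\chi_j(t)=-D_j(z)$ for all $j\notin M$. By \eqref{eq:D}, the map $z\mapsto(t,t^{-1}\cdot z)$ is inverse to the action map. The last assertion follows from Proposition \ref{prop:basic}.
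\end{proof}

For $\gamma=\beta\Delta$, the permutation $\tau$ is that of $\beta$, and its cycles correspond to the components of the closure of $\beta$. The torus in Theorem \ref{thm:main} is $T:=T_M$, where $M$ contains exactly one element of each cycle.

\subsection{Augmentation varieties as slices}\label{ssec:aug}
Let $\gamma=\beta\Delta$, and let $M$ meet every cycle of $\tau$. Place a marked point on the $j$th strand of the rainbow closure $\La(\beta)$, to the right of all crossings, for each $j\in M$. The \emph{augmentation variety} $\Aug(\beta,M)$ is the spectrum of the degree 0 homology of the commutative Legendrian contact DGA over $\C$, in its standard grading. Up to isomorphism, it is unchanged by Legendrian isotopies and by sliding the marked points along the link \cite{NRSSZ}. We write $\Aug(\beta)$ when there is one marked point per component.

We use the following description of this DGA, due to R.~Casals and L.~Ng, which builds on the path matrices of T.~K\'alm\'an \cite{Kalman}. It is put to a similar use in \cite[Section 2.1]{CS}.

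\begin{thm}[{\cite[Section 2.2 and Proposition 5.2]{CN}}]\label{thm:CN}
The link $\La(\beta)$ is Legendrian isotopic to the $(-1)$-closure of $\beta\Delta^2$. With one marked point on each strand, the DGA of this closure is generated over $\Z[t_1^{\pm1},\ldots,t_n^{\pm1}]$ by one degree 0 variable for each crossing of $\beta\Delta^2$, and by the entries of an $(n\times n)$-matrix $\mathsf{C}$, in degree 1. Its differential is
\[
\partial\mathsf{C}=1+B_{\beta\Delta^2}\cdot\diag(t_1,\ldots,t_n).
\]
\end{thm}

By the definition of the DGA, omitting the $j$th marked point sets $t_j=1$.

\begin{prop}\label{prop:aug}
There are isomorphisms $\Aug(\beta,M)\cong S_M\cong X_0(\beta\Delta;w_0)/T_M$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:CN} and Lemma \ref{lem:half}, $\Aug(\beta,M)$ is the scheme of triples $(z,U,t)$ such that $1+b(z)Ut=0$. Here $z\in\C^{\ell(\beta\Delta)}$, $U\in\cU$, and $t\in\bT$ has $t_j=1$ for $j\notin M$. The equation reads $b(z)=-t^{-1}U^{-1}$. It says that $b(z)$ is upper-triangular, with diagonal entries $-1$ outside $M$, and it expresses $t$ and $U$ as regular functions of $b(z)$. This gives the first isomorphism. The second is Proposition \ref{prop:slice}.
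\end{proof}

\subsection{Diagonal open Bott-Samelson varieties}
We apply Lemma \ref{lem:flags} to the word $\beta$. The fiber $X_0(\beta;1)=f^{-1}(\cB)$ is $\cB$-stable, so $\cB$ acts on $G\times X_0(\beta;1)$ by $(V,z)\cdot U:=(VU,U^{-1}*z)$. This action is free, since it is free on $G$.

\begin{proof}[Proof of Theorem \ref{thm:main}.(v)]
The projection $\OBS'(\beta)\to G/\cB$ to the last flag is $G$-equivariant. By Lemma \ref{lem:flags}, its fiber over the point $\cB$ is $X_0(\beta;1)$. Consider the $\cB$-invariant map
\[
G\times X_0(\beta;1)\longrightarrow\OBS'(\beta),\qquad (V,z)\longmapsto(V\cF_0(z),\ldots,V\cF_\ell(z)).
\]
Cover $G/\cB$ by open sets $O$ over which $G\to G/\cB$ has a section. Translating by the section identifies this map, over $O$, with the projection $O\times\cB\times X_0(\beta;1)\to O\times X_0(\beta;1)$. It is thus a principal $\cB$-bundle, as required.
\end{proof}

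The change of variables $V\mapsto VB_\beta(z)$ matches this action and this map with those of \cite[Section 2.7]{CGGS}.

\section{The Holomorphic Symplectic Form}\label{sec:symplectic}

This section proves Theorem \ref{thm:slice}. Throughout, $\delta(\gamma)=w_0$ and $X=X_0(\gamma;w_0)$.

\subsection{A closed 2-form}
Consider the matrix-valued 1-forms and functions on $\C^\ell$ given by
\[
\xi_k:=dg_k\,g_k^{-1},\qquad N_k:=g_kE_{i_k,i_k+1}\,g_k^{-1}.
\]
By \eqref{eq:B} we have $B_i(z)^{-1}dB_i(z)=E_{i,i+1}\,dz$, and therefore
\begin{equation}\label{eq:xi}
\xi_0=0,\qquad\xi_k=\xi_{k-1}+N_k\,dz_k.
\end{equation}

\begin{definition}
The 2-form of the word $\gamma$ is
\begin{equation}\label{eq:omega}
\omega:=\sum_{k=1}^{\ell}\Tr(\xi_{k-1}\wedge\xi_k)=\sum_{j<k}\Tr(N_jN_k)\,dz_j\wedge dz_k.
\end{equation}
\end{definition}

The two sums agree because $\Tr(\xi_{k-1}\wedge\xi_{k-1})=0$. The $k$th term of the first sum also equals $\Tr(g_{k-1}^{-1}dg_{k-1}\wedge dB_{i_k}B_{i_k}^{-1})$, so $\omega$ is the form used in \cite{CGGS,Mellit}. Let $\partial_k:=\partial/\partial z_k$. For $v\in\C^\ell$, the second sum and $N_k^2=0$ give
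\begin{equation}\label{eq:contract}
\omega(v,\partial_k)=\Tr\Big(N_k\Big(\sum_{j<k}v_jN_j-\sum_{j>k}v_jN_j\Big)\Big)=\Tr\Big(N_k\big(2\xi_k(v)-\xi_\ell(v)\big)\Big).
\end{equation}

\begin{lemma}\label{lem:closed}
The restriction of $\omega$ to $X$ is closed.
\end{lemma}

\begin{proof}
We omit wedge signs. We have $d\xi_k=\xi_k^2$, and $(\xi_k-\xi_{k-1})^3=0$ by \eqref{eq:xi}. The trace of a product of three 1-forms is cyclically invariant, so expanding this cube yields
\[
d\Tr(\xi_{k-1}\xi_k)=\Tr(\xi_{k-1}^2\xi_k)-\Tr(\xi_{k-1}\xi_k^2)=\tfrac13\Tr(\xi_{k-1}^3)-\tfrac13\Tr(\xi_k^3).
\]
Summing over $k$, we get $d\omega=-\frac13\Tr(\xi_\ell^3)$. On $X$, the form $\xi_\ell=db\,b^{-1}$ is upper-triangular. Hence $\Tr(\xi_\ell^3)$ is a sum of cubes of scalar 1-forms, and it vanishes.
\end{proof}

\subsection{Non-degeneracy on the slice}\label{ssec:nondeg}
The following lemma carries an upper-triangular matrix across the braid, one crossing at a time.

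\begin{lemma}\label{lem:transport}
Fix $z,v\in\C^\ell$ and $\eta_0\in\fb$. Set $\eta_k:=\eta_0+\xi_k(v)$ and $y_k:=g_k^{-1}\eta_kg_k$, and suppose that $\Tr(N_k\eta_k)=0$ for all $k\in[1,\ell]$. Then:
\begin{itemize}
\item[(a)] Every $y_k$ is upper-triangular. Its diagonal is obtained from that of $y_{k-1}$ by exchanging the entries $i_k$ and $i_k+1$.
\item[(b)] If $y_\ell=0$, then $v=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $i=i_k$ and $B=B_i(z_k)$. By \eqref{eq:xi}, the definition of $y_k$ and the hypothesis become
\begin{equation}\label{eq:rec}
y_k=B^{-1}y_{k-1}B+v_kE_{i,i+1},\qquad (y_k)_{i+1,i}=0.
\end{equation}
For (a), we start from $y_0=\eta_0\in\fb$ and assume that $y_{k-1}\in\fb$. Then $y_k$ is block upper-triangular, with a single $(2\times2)$-block in rows $i,i+1$, and its other diagonal entries are those of $y_{k-1}$. This block changes according to
\[
\begin{pmatrix}a&m\\0&a'\end{pmatrix}\longmapsto
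\begin{pmatrix}-z_k&1\\1&0\end{pmatrix}\begin{pmatrix}a&m\\0&a'\end{pmatrix}\begin{pmatrix}0&1\\1&z_k\end{pmatrix}+\begin{pmatrix}0&v_k\\0&0\end{pmatrix}
=\begin{pmatrix}a'-z_km&*\\m&a+z_km\end{pmatrix}.
\]
The second equation in \eqref{eq:rec} gives $m=0$, which proves (a).

For (b), suppose that $y_k=0$. Then $y_{k-1}=-v_kBE_{i,i+1}B^{-1}=-v_kE_{i+1,i}$. This matrix is upper-triangular by (a), so $v_k=0$ and $y_{k-1}=0$. We conclude by descending induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slice}]
By Proposition \ref{prop:slice} and Lemma \ref{lem:closed}, only non-degeneracy remains to be shown. Consider the subspace
\[
\fh:=\{x\in\fb:x_{jj}=0\text{ for }j\notin M\},\qquad\text{with}\qquad \fh^\perp=\{A\in\fb:A_{jj}=0\text{ for }j\in M\}
\]
its orthogonal in $\gl_n$ under the trace form. Fix $z\in S_M$. A vector $u\in\C^\ell$ is tangent to $S_M$ at $z$ exactly when $db(u)\in\fh$. As $b\in\cB$, this is equivalent to $\xi_\ell(u)=db(u)\,b^{-1}\in\fh$.

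Let $v$ be in the kernel of $\omega|_{S_M}$ at $z$, and put $x:=\xi_\ell(v)\in\fh$. The functional $\omega(v,\cdot)$ on $\C^\ell$ vanishes on the kernel of $\xi_\ell:\C^\ell\to\gl_n/\fh$. Hence it equals $\Tr(A\,\xi_\ell(\cdot))$ for some $A\in\fh^\perp$. Evaluating on $\partial_k$ and using \eqref{eq:contract}, we obtain
\[
\Tr\big(N_k(2\xi_k(v)-x-A)\big)=0,\qquad k\in[1,\ell].
\]
Thus Lemma \ref{lem:transport} applies, with
\[
\eta_0=-\tfrac12(x+A)\in\fb,\qquad\eta_\ell=\tfrac12(x-A)\in\fb.
\]
Let $p$ and $q$ be the diagonal parts of $\eta_0$ and $\eta_\ell$. Since $A_{jj}=0$ for $j\in M$ and $x_{jj}=0$ for $j\notin M$, we have
\begin{equation}\label{eq:sign}
q_j=-p_j\quad(j\in M),\qquad q_j=p_j\quad(j\notin M).
\end{equation}

Now compute $y_\ell$ in two ways. By Lemma \ref{lem:transport}.(a), it is upper-triangular with diagonal part $w^{-1}pw$. On the other hand $g=bw_0$, so $y_\ell=w_0(b^{-1}\eta_\ell b)w_0$ is lower-triangular with diagonal part $w_0qw_0$. Therefore
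\[
y_\ell=w^{-1}pw=w_0qw_0,\qquad\text{and so}\qquad q_j=p_{\tau(j)}\quad\text{for all }j.
\]
By \eqref{eq:sign}, we get $p_{\tau(j)}=\pm p_j$, with the minus sign exactly when $j\in M$. Each cycle of $\tau$ contains an odd number of such indices. Going once around the cycle of $j$ gives $p_j=-p_j$. Hence $p=0$ and $y_\ell=0$, and Lemma \ref{lem:transport}.(b) shows that $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.(iii) and (iv)]
Take $\gamma=\beta\Delta$, and let $M$ contain one element of each of the $c$ cycles of $\tau$. By Theorem \ref{thm:slice}, the torus $T=T_M$, of dimension $n-c$, acts freely, and its quotient $S_M$ is smooth, affine and holomorphic symplectic. Proposition \ref{prop:aug} identifies this quotient with $\Aug(\beta)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. We end with a remark on the role of the slice, and an example.

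\begin{remark}\label{rmk:sharp}
Let $v_h$ be the vector field generated by a diagonal matrix $h$. Differentiating \eqref{eq:action} gives $\xi_k(v_h)=h-g_k\pi_k^{-1}h\pi_kg_k^{-1}$, and the second term is orthogonal to $N_k$. By \eqref{eq:contract}, on $X$ we get
\[
\omega(v_h,\cdot)=\Tr\big((h+b\,\tau^{-1}h\tau\,b^{-1})\,\xi_\ell\big)=\sum_j(h_j+h_{\tau(j)})\,d\log D_j .
\]
This need not vanish for $h$ in the Lie algebra of $T_M$, for instance when $n=3$ and $\tau$ is a 3-cycle. For this reason we define the form on $X/T_M$ by restriction to $S_M$, and not by descent.

The formula also shows that the parity condition is sharp. Suppose that $M$ meets every cycle, and meets one of them in an even number of elements. Choose $h\neq0$ supported on that cycle, with $h_{\tau(j)}=-h_j$ for $j\in M$ and $h_{\tau(j)}=h_j$ for $j\notin M$. By \eqref{eq:D}, $v_h$ is non-zero and tangent to $S_M$. By the formula above, it lies in the kernel of $\omega|_{S_M}$.
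\end{remark}

\begin{ex}
For the trefoil, take $n=2$, $\gamma=\sigma_1^4$ and $M=\{1\}$. Put $F:=z_1+z_3+z_1z_2z_3$. Then $b_{22}=F$ and $b_{21}=1+z_1z_2+z_4F$, so $S_M$ is the surface $\{F=-1\}\sse\C^3$, with $z_4=1+z_1z_2$. On this surface \eqref{eq:omega} reads
\[
\omega=dz_1\wedge dz_2+dz_2\wedge dz_3-z_2^2\,dz_1\wedge dz_3+d(z_2z_3)\wedge d(z_1z_2)=\frac{2\,dz_1\wedge dz_2}{1+z_1z_2}.
\]
Since $1+z_1z_2=\partial F/\partial z_3$, this is twice the residue form of the smooth hypersurface $\{F=-1\}$, and it is nowhere zero.
\end{ex}

\end{document}
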